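# Optimal thresholds for breather solutions of the Discrete Nonlinear Schrödinger Equation with saturable and power nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least power of a breather of given frequency for the Discrete Nonlinear Schrödinger Equation on $\mathbb Z^N$. No sign, symmetry or minimality condition is imposed on the breather. For the saturable nonlinearity we find the exact asymptotic law of this threshold under strong saturation, in every dimension. The law contains a logarithm and the Faber–Krahn constant. For the power nonlinearity we determine the threshold at all frequencies up to constant factors, for every exponent and dimension. For this we construct multipole breathers whose power stays bounded up to and including the edge of the phonon band, whenever $N\ge2$ and $\sigma\ge2/N$. It follows that single-site breathers do not always have the least power.

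## 1. Introduction

The subject of this paper is the Discrete Nonlinear Schrödinger Equation (DNLS)
$$
\mathrm i\dot\psi_n+\epsilon(\Delta_d\psi)_n-\beta F(|\psi_n|^2)\psi_n=0,\qquad n\in\mathbb Z^N,
$$
where $\Delta_d$ is the nearest-neighbour Laplacian, $\epsilon>0$, and $F(s)=1/(1+s)$ or $F(s)=s^\sigma$ with $\sigma>0$. A *breather* is a solution $\psi_n=e^{-\mathrm i\Omega t}\phi_n$ with $0\ne\phi\in\ell^2(\mathbb Z^N;\mathbb C)$. Its *power* is $\mathcal P[\phi]=\sum|\phi_n|^2$.

Multiplying $\phi_n$ by $(-1)^{n_1+\dots+n_N}$ replaces $(\beta,\Omega)$ by $(-\beta,4N\epsilon-\Omega)$, so it suffices to treat the focusing cases. We scale to $\epsilon=1$, and to $\beta=-1$ for the power nonlinearity. Then
$$
-\Delta_d\phi+\omega\phi=f(|\phi|^2)\phi, \tag{1.1}
$$
where
$$
\text{(S)}\quad f(s)=\frac{\beta s}{1+s},\ \ \omega=\beta-\Omega\in(0,\beta),\qquad\text{or}\qquad
\text{(P)}\quad f(s)=s^\sigma,\ \ \omega=-\Omega>0 .
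$$
The edge of the phonon band is $\omega=0$. The best possible threshold at a given frequency is
$$
\mathcal P_{\min}=\inf\{\mathcal P[\phi]:\ 0\ne\phi\in\ell^2\text{ solves (1.1)}\}.
$$

Cuevas, Eilbeck and Karachalios [5] bounded $\mathcal P_{\min}$ from below by a contraction argument. Their threshold is a number below $\omega/(3\beta)$ in case (S), and $(\omega/(2\sigma+1))^{1/\sigma}$ in case (P). For minimizers on finite lattices they obtained bounds which read $\beta/\Omega-1$ and $\omega^{1/\sigma}$ in our normalization.

A related quantity is the excitation threshold predicted in [7]. Weinstein [16] proved that it exists for energy minimizers in case (P) exactly when $\sigma\ge2/N$, and it was estimated further in [6]. Saturable ground states were constructed by Pankov and Rothos [14]. In case (P), continuum limits are known for particular families: on-site and off-site branches (Jenkinson and Weinstein [12]), ground states (He and Ji [10]), and positive mountain-pass solutions (Ji and Sheng [13]). These results do not determine $\mathcal P_{\min}$, for which all solutions compete.

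After the preliminaries of Section 2, Section 3 treats the saturable nonlinearity. Its main result is that, for every $N\geq1$ and $\beta>0$,
$$
\mathcal P_{\min}\sim\frac N2\,V_N\,\beta\,\frac{\log(1/\Omega)}{\Omega^{1+N/2}}\qquad(\Omega\to0). \tag{1.2}
$$
Here $V_N$ is the volume of the ball in $\mathbb R^N$ whose first Dirichlet eigenvalue is $1$. Thus even the better bound of [5] is too small by a factor of order $\Omega^{-N/2}\log(1/\Omega)$. We also give explicit bounds at all frequencies and study the limit $\Omega\to\beta$.

Section 4 constructs sign-changing breathers whose power is bounded up to the band edge. In particular,
$$
-\Delta_d\phi=|\phi|^{2\sigma}\phi
$$
has a nonzero $\ell^2$ solution whenever $N\ge2$ and $\sigma\ge2/N$. This includes the cubic equation on $\mathbb Z^2$ and $\mathbb Z^3$. The closest results we know give *positive* solutions for $N\ge3$, with $\sigma$ above [11], equal to [10], or slightly below [8] the Sobolev exponent $2/(N-2)$. Positive solutions cannot lie in $\ell^2$ if $N\le4$. For half-spaces and quadrants, see [4].

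Section 5 proves that, in case (P),
$$
\mathcal P_{\min}\asymp\omega^{\theta}(1+\omega)^{1/\sigma-\theta}\quad(0<\omega<\infty),\qquad
\theta=\begin{cases}\frac1\sigma-\frac12,&N=1,\\[2pt] \max\{\frac1\sigma-\frac N2,\,0\},&N\ge2.\end{cases} \tag{1.3}
$$
The sign $\asymp$ means that the ratio lies between two positive constants. For $N\ge2$ and $\sigma>2/N$, the threshold therefore does not follow the divergent small-amplitude scaling $\omega^{1/\sigma-N/2}$ of [7]. We also show that the single-site modes, taken in [5] to have the least power, do not always have it.

Two questions at the band edge remain open. In case (S) with $N=3$, $\beta\le18$ or $N=4$, $\beta\le16$, we prove a positive lower bound but no matching upper bound. Also, when $\mathcal P_{\min}\asymp1$ as $\omega\to0$, we do not identify a limiting value.

## 2. Preliminaries

Write $z\cdot w=\mathrm{Re}\,z\bar w$ and $\|\nabla\phi\|_2^2=(-\Delta_d\phi,\phi)_2$. Positive constants $c,C$ never depend on the frequency. Every breather satisfies
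$$
\|\nabla\phi\|_2^2+\omega\mathcal P[\phi]=\sum f(|\phi_n|^2)|\phi_n|^2, \tag{2.1}
$$
and, by the triangle inequality,
$$
-\Delta_d|\phi|\le\big(f(|\phi|^2)-\omega\big)|\phi|. \tag{2.2}
$$

**Lemma 2.1.** *Let $\phi$ be a breather, $a=\|\phi\|_\infty^2$ and $\kappa=f(a)-\omega$. Then $\kappa>0$ and*
$$
\mathcal P[\phi]\ge a\max\{1,\kappa_N/\kappa\}^{N/2},\qquad \kappa_N:=\frac{8N}{\pi e}.
$$

**Proof:** Let $p_t\geq0$ be the kernel of $e^{t\Delta_d}$. By (2.2), $e^{\kappa t}p_t*|\phi|$ is nondecreasing in $t$. Hence
$$
|\phi|\le e^{\kappa t}p_t*|\phi|. \tag{2.3}
$$
Moreover
$$
p_t(n)\le p_t(0)=\Big(\frac1\pi\int_0^\pi e^{-4t\sin^2(\xi/2)}d\xi\Big)^N\le\Big(\frac{\pi}{16t}\Big)^{N/2}.
$$
Since $\|p_{t/2}\|_2^2=p_t(0)$, the Cauchy–Schwarz inequality gives $a\le e^{\kappa t}p_t(0)\mathcal P[\phi]$. Letting $t\to\infty$ shows $\kappa>0$. Now take $t=0$ and $t=N/(2\kappa)$. ⋄

We next record the Nehari construction (compare [14]) in the form we need. For real $u\in\ell^2$ put
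$$
g(s)=sf(s)-\int_0^sf,\qquad \mathcal G[u]=\sum g(u_n^2),\qquad I[u]=\|\nabla u\|_2^2+\omega\mathcal P[u]-\sum f(u_n^2)u_n^2 .
$$
The function $g$ increases strictly to infinity, and $sf(s)\le Cg(s)$ on bounded intervals.

**Lemma 2.2.** *The infimum $m(\omega)=\inf\{\mathcal G[u]:u\ne0,\ I[u]\le0\}$ is attained by a breather, which we call a ground state.*

**Proof:** Large multiples of a finitely supported $u$ with $\|\nabla u\|_2^2<(\sup f-\omega)\mathcal P[u]$ are admissible. A minimizing sequence $u^k$ is bounded in $\ell^\infty$, and then in $\ell^2$ because $I[u^k]\le0$. Also $f(\|u^k\|_\infty^2)\ge\omega$. After translations, a subsequence converges weakly to some $u\ne0$.

The Brezis–Lieb splitting gives $I[u^k]=I[u]+I[u^k-u]+o(1)$, and likewise for $\mathcal G$. If $I[u]>0$, then $u^k-u$ is eventually admissible. This gives $m\ge\mathcal G[u]+m$, which is false. So $u$ is admissible, and is a minimizer by Fatou's lemma. We have $I[u]=0$, since otherwise $u$ could be scaled down.

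Thus $J=I+\mathcal G$ satisfies $J'[u]=\lambda I'[u]$. Here $J'[u]u=2I[u]=0$ and $I'[u]u=-2\sum f'(u_n^2)u_n^4<0$. Hence $\lambda=0$, which gives (1.1). ⋄

Given $h,A>0$, associate with $\phi$ the step function $v^h=\phi_n/A$ on $hn+[0,h)^N$. Then
$$
\mathcal P[\phi]=A^2h^{-N}\|v^h\|_2^2 .
$$
Let $D_j^\pm$ be the forward and backward difference quotients of step $h$. Put $\nabla_h=(D_j^+)_j$ and $\Delta_h=\sum_j D_j^-D_j^+$.

**Lemma 2.3.** *Let $h\to0$ along a sequence of breathers for which $\|v^h\|_2$, $\|\nabla_hv^h\|_2$, $\|v^h\|_\infty$ and $\kappa/h^2$ are bounded. Along a subsequence, $v^h\to v\in H^1(\mathbb R^N)$ in $L^2_{\rm loc}$ and almost everywhere, and $\nabla_hv^h\rightharpoonup\nabla v$. If $|v^h(0)|\ge c$, then $v\ne0$.*

**Proof:** The convergence follows from the Kolmogorov–Riesz theorem. Use (2.3) with $t=h^{-2}$, together with $p_t\le Ch^N$ and $\sum|n|^2p_t(n)=2Nt$. For $R\ge1$ and small $h$ this gives
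$$
|v^h(0)|\le C\int_{|x|\le2R}|v^h|\,dx+CR^{-2}.
$$
Fixing a large $R$ proves the last assertion. ⋄

If $N\le2$ or $\sigma<2/N$, let $Q$ be the positive radial $H^1$ solution of
$$
-\Delta v+v=|v|^{2\sigma}v\quad\text{on }\mathbb R^N. \tag{2.4}
$$
It has least action among nonzero complex $H^1$ solutions. By the Pohozaev identities, $\|v\|_2^2$ and $\|\nabla v\|_2^2$ are fixed positive multiples of the action of a solution (see [3, Section 8.1] for both facts). So every nonzero $H^1$ solution satisfies
$$
\|v\|_2\ge\|Q\|_2,\qquad\|\nabla v\|_2\ge\|\nabla Q\|_2 .
$$

The next lemma is a continuum limit. Its upper bound in case (P) also follows from [10].

**Lemma 2.4.** *Let $\omega\to0$, $h=\sqrt\omega$ and $A^2=f^{-1}(\omega)$, and put $\sigma=1$ in case (S). If $N=1$ or $\sigma<2/N$, then*
$$
\mathcal P_{\min}\sim\|Q\|_2^2A^2h^{-N}.
$$
*In case (S) with $N=2$, $\mathcal P_{\min}=O(1)$.*

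**Proof:** The rescaled equation is $-\Delta_hv^h+v^h=f_h(|v^h|^2)v^h$. Here $f_h(s)=f(A^2s)/\omega$ tends to $s^\sigma$ locally uniformly, and $f_h(s)\le s^\sigma$ for $s\ge1$.

Take $\chi\in C_c^\infty$ close in $H^1$ to $(1+\delta)Q$, where $\delta>0$. By convergence of Riemann sums, $A\chi(hn)$ is admissible in Lemma 2.2 for small $h$. Letting $\chi\to Q$ gives
$$
m(\omega)\le\Big(\frac\sigma{\sigma+1}\|Q\|_{H^1}^2+o(1)\Big)\omega A^2h^{-N}.
$$
In case (P), $sf(s)/g(s)=(\sigma+1)/\sigma$. In case (S) with $N\le2$ we have $m(\omega)\to0$, so ground states tend uniformly to zero and this ratio tends to $2$. By (2.1), ground states therefore satisfy
$$
\limsup\big(\|\nabla_hv^h\|_2^2+\|v^h\|_2^2\big)\le\|\nabla Q\|_2^2+\|Q\|_2^2. \tag{2.5}
$$
This proves the last assertion.

We claim that every sequence of breathers with $\|v^h\|_2$ bounded satisfies
$$
\liminf\|v^h\|_2\ge\|Q\|_2,\qquad\liminf\|\nabla_hv^h\|_2\ge\|\nabla Q\|_2. \tag{2.6}
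$$
It suffices to find, after translations and along a subsequence, a nonzero local limit in $H^1$ solving (2.4).

Suppose $\sigma<2/N$ and put $M=\|v^h\|_\infty^2$. Lemma 2.1 gives $M>1$ and $\|v^h\|_2^2\ge\kappa_N^{N/2}M^{1-N\sigma/2}$. So $M$ is bounded, and so is $\|\nabla_hv^h\|_2$ by (2.1). Centre at a maximum and apply Lemma 2.3.

Suppose instead that $N=1$ and $\sigma\ge2$. Centre at the leftmost site with $|v^h|\ge1$. To its left, $|v^h|<1$ and $|\Delta_hv^h|\le1$. Averaging the difference quotient over $\lceil1/h\rceil$ of these sites gives $|D^-v^h(0)|\le4$, and so $|v^h(0)|\to1$.

The equation is now the Störmer scheme for $v''=v-|v|^{2\sigma}v$, with bounded initial data. Solutions of this ODE are global, by conservation of energy. Hence a subsequence of $v^h$ converges locally uniformly, with its difference quotients, to a bounded solution with $|v(0)|=1$. Fatou's lemma gives $v\in L^2$, and the equation then gives $v\in H^1$. This proves (2.6).

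The first inequality of (2.6) bounds $\mathcal P_{\min}$ from below. The second, with (2.5), gives the matching upper bound. ⋄

## 3. Saturable nonlinearity: the optimal threshold on infinite lattices

In case (S), equations (1.1) and (2.1) become
$$
\Delta_d\phi+\Omega\phi=\frac{\beta\phi}{1+|\phi|^2},\qquad
\|\nabla\phi\|_2^2+\beta\sum\frac{|\phi_n|^2}{1+|\phi_n|^2}=\Omega\,\mathcal P[\phi]. \tag{3.1}
$$
Also $g(s)=\beta[\log(1+s)-s/(1+s)]$.

### 3.1. A. Explicit bounds and the limit $\Omega\to\beta$

**Theorem 3.1.** *For $0<\Omega<\beta$ we have $\mathcal P_{\min}\ge\beta/\Omega-1$ and*
$$
\mathcal P_{\min}\ge\Big(\frac{\kappa_1\beta\omega}{\Omega^3}\Big)^{1/2}\quad(N=1),\qquad
\mathcal P_{\min}\ge\frac{\kappa_N\beta}{\Omega^2}\max\Big\{1,\frac{\kappa_N}\Omega\Big\}^{\frac N2-1}\quad(N\ge2).
$$
*As $\Omega\to\beta$, $\mathcal P_{\min}\sim4\sqrt\omega/\beta$ if $N=1$, and $\mathcal P_{\min}\asymp1$ if $N=2$ or $N\ge5$.*

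**Proof:** In Lemma 2.1, $\kappa=\Omega-\beta/(1+a)$. Thus $1+a>\beta/\Omega$ and $\kappa\le\Omega a/(1+a)$. Substitution gives the three lower bounds. The assertions for $N=1,2$ follow from Lemma 2.4, since $Q=\sqrt2\,\mathrm{sech}$ when $N=\sigma=1$.

Let $N\ge5$. The level $m(\omega)$ is nondecreasing in $\omega$. So, as $\omega\to0$, ground states are bounded in $\ell^\infty$, and $\|\nabla\phi\|_2\le C$ by (2.1). The discrete Sobolev inequality bounds $\|\phi\|_{2N/(N-2)}$.

With $q=\frac{N+4}{N-2}\in(1,3]$ we have $f(s^2)s\le\beta s^q$. The Green function $\Gamma$ of $-\Delta_d$ is at most $C(1+|n|)^{2-N}$, and $|\phi|\le\beta\,\Gamma*|\phi|^q$. The Hardy–Littlewood–Sobolev inequality gives
$$
\|\phi\|_2\le C\big\||\phi|^q\big\|_{2N/(N+4)}=C\|\phi\|_{2N/(N-2)}^q\le C.\qquad\diamond
$$

In particular, for $N\ge2$ all these breathers have power above $\kappa_N/\beta$. We return to $N=3,4$ in Section 4.

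### 3.2. B. Strong saturation: the limit $\Omega\to0$

Throughout this subsection
$$
h=\sqrt\Omega,\qquad L=\log(1/\Omega),\qquad A_0^2=\beta L/\Omega .
$$
We first locate a site of amplitude at least comparable to $A_0$, using the sliding method [2].

**Lemma 3.2.** *Let $y_0=\max\{1,\sqrt\beta\}$. For small $\Omega$, every breather has a translate with $|\phi_0|\ge A_0/16$ and with $|\phi_n|\le y_0$ whenever $hn_1\le-C$.*

**Proof:** Solve $y''=\beta/(8y)-2\Omega y$ with $y(0)=y_0$ and $y'(0)=0$. Then
$$
y'^2=\tfrac\beta4\log(y/y_0)-2\Omega(y^2-y_0^2).
$$
Put $y_1=A_0/8$. The concave function $\frac\beta8\log(y/y_0)-2\Omega(y^2-y_0^2)$ vanishes at $y_0$, and is positive at $y_1$ for small $\Omega$. So, between these values,
$$
\tfrac\beta8\log(y/y_0)\le y'^2\le\tfrac\beta4\log(y/y_0).
$$
Hence $y$ increases to $y_1$ in a time $X\le Cy_1/\sqrt{\log y_1}\le C/h$, and $y'/y\le1/2$ on $[0,X]$.

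Extend $y$ by $y_0$ on $(-\infty,0]$. On $[X,\infty)$ extend it by an increasing affine function with $y(X+1)>\|\phi\|_\infty$. On $(-\infty,X)$ the function $y$ is $C^{1,1}$ and satisfies $y''\le\beta/(8y)-2\Omega y$. It changes there by a factor less than $2$ over any unit interval. So $y(x)\le y_1/2$ implies $x+1<X$ and
$$
y(x+1)-2y(x)+y(x-1)\le\frac\beta{4y(x)}-\Omega y(x). \tag{3.2}
$$

Let $u=|\phi|$. The set $\{u>y_0\}$ is finite, and it is nonempty because $\|u\|_\infty^2>\beta/\Omega-1$. So there is a largest $\tau$ such that $u_n\le y(n_1-\tau)$ for all $n$. Equality holds at some site $n^*$, and $n_1^*-\tau<X+1$.

If $u_{n^*}\le y_1/2$, then (3.2) gives $\Delta_du\le\beta/(4u)-\Omega u$ at $n^*$. But $u_{n^*}\ge1$, so (2.2) gives $\Delta_du\ge\beta/(2u)-\Omega u$ there. Hence $u_{n^*}>A_0/16$. Finally $u_n\le y_0$ for $n_1\le\tau$. Translate $n^*$ to the origin. ⋄

The lattice has no dilations, and the nonlinearity in (3.1) need not vary slowly from one site to the next. Nevertheless, a Pohozaev identity holds in the limit. It is a lattice counterpart of the domain variation identities used for singular perturbations of free boundary problems [17].

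**Lemma 3.3.** *Let $\Omega\to0$ along a sequence of breathers, with $A\ge cA_0$ and $\|v^h\|_2\le C$. Then Lemma 2.3 applies, and along a subsequence*
$$
\nu^h:=\frac\beta{\Omega A^2}\log(1+A^2|v^h|^2)
$$
*converges weak-star in $L^\infty$ to some $\nu\geq0$. We have $\|\nabla v\|_2\le\|v\|_2$. If $\nu$ is integrable, or vanishes on a half-space $\{x_1<-C\}$, then*
$$
\|v\|_2^2=\frac N2\int\nu\,dx. \tag{3.3}
$$

**Proof:** By (3.1), $\|\nabla_hv^h\|_2\le\|v^h\|_2$. Since $\kappa\le h^2$, Lemma 2.1 bounds $\|v^h\|_\infty$. So Lemma 2.3 applies, and $\nu^h$ is bounded because $A\ge cA_0$. Note that $Ah\to\infty$.

Put $w_i=D_i^+v^h$. We may assume that $w_i\cdot w_j\,dx$ converges vaguely to a finite signed measure $\mu_{ij}$. Put $\mu=\sum_i\mu_{ii}$. With $U(z)=\log(1+|z|^2)$, the equation reads
$$
\Delta_hv^h+v^h=\frac\beta{2\Omega A}\nabla U(Av^h). \tag{3.4}
$$

*Step 1: the gradient.* Test (3.4) with $\zeta v^h$, where $\zeta\in C_c^\infty$. The right side contributes $O((Ah)^{-2})$. Hence
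$$
\Big|\int\zeta\,d\mu-\int\zeta|v|^2dx\Big|\le C\|\nabla\zeta\|_\infty .
$$
Expanding cutoffs give
$$
\|\nabla v\|_2^2\le\mu(\mathbb R^N)=\|v\|_2^2. \tag{3.5}
$$
By (3.4), $h\Delta_hv^h\to0$ uniformly. Plancherel's theorem then gives
$$
h\|D_j^+D_i^+(\zeta v^h)\|_2\le h\|\Delta_h(\zeta v^h)\|_2\to0 .
$$
Consequently
$$
w_i(\cdot\pm he_j)-w_i\to0\quad\text{in }L^2_{\rm loc}. \tag{3.6}
$$

*Step 2: the error in the chain rule.* Put
$$
E(z,w)=\frac{|w-z|^2}{(1+|z|)(1+|w|)},\qquad S(z)=\frac z{1+|z|}.
$$
For all $z,w\in\mathbb C$,
$$
|U(w)-U(z)-\nabla U(z)\cdot(w-z)|\le CE(z,w),\qquad E(z,w)\le(w-z)\cdot(S(w)-S(z)). \tag{3.7}
$$
If $|w-z|\le(1+|z|)/2$, the first inequality follows from $|D^2U(z)|\le C(1+|z|)^{-2}$. Otherwise $3|w-z|\ge1+\max\{|z|,|w|\}$, while the left side is at most $C|w-z|/(1+\min\{|z|,|w|\})$. The second inequality follows from
$$
(w-z)\cdot(|z|w-|w|z)=(|z|+|w|)(|z||w|-z\cdot w)\ge0 .
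$$

Test the first equation of (3.1) with $\chi_nS(\phi_n)$, where $\chi_n=\chi(hn)$ and $0\le\chi\in C_c^\infty$. Drop the term in $\beta$, which has a favourable sign, and use $|S|\le1$. We get
$$
\sum_{n,j}\chi_nE(\phi_n,\phi_{n+e_j})\le\Omega\sum_n\chi_n|\phi_n|+\sum_{n,j}|\chi_{n+e_j}-\chi_n||\phi_{n+e_j}-\phi_n|\le C_\chi\,\Omega Ah^{-N}. \tag{3.8}
$$
The last step uses the local $L^1$ bounds on $v^h$ and $\nabla_hv^h$.

*Step 3: domain variations.* Put $D_j^0=(D_j^++D_j^-)/2$ and test (3.4) with $2\zeta D_j^0v^h$. By (3.7) and (3.8), the right side gives
$$
\int\zeta D_j^0\nu^h\,dx+O\Big(\frac{h^N}{\Omega A^2h}\,\Omega Ah^{-N}\Big).
$$
The error is $O(1/(Ah))$, so this tends to $-\int\nu\,\partial_j\zeta\,dx$. After summation by parts, the left side is
$$
\int(D_j^+\zeta)\Big[\sum_iw_i\cdot w_i(\cdot+he_j)-v^h\cdot v^h(\cdot+he_j)\Big]dx-2\sum_i\int(D_i^+\zeta)\,w_i\cdot D_j^0v^h(\cdot+he_i)\,dx .
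$$
By (3.6) the shifts disappear in the limit. Thus
$$
\int\partial_j\zeta\,\big(d\mu-|v|^2dx+\nu\,dx\big)=2\sum_i\int\partial_i\zeta\,d\mu_{ij}. \tag{3.9}
$$

*Step 4: conclusion.* Suppose that $\nu=0$ on $\{x_1<-C\}$. Choose $\eta\in C_c^\infty$ with $\partial_1\eta\ge0$ on $\{x_1\ge-1\}$ and $\partial_1\eta=1$ near $0$. Take $j=1$ and $\zeta=R\eta(x/R)$ in (3.9). All terms not involving $\nu$ stay bounded as $R\to\infty$, so $\nu$ is integrable.

In either case we may now take $\zeta=x_j\chi(x/R)$, with $\chi=1$ near $0$. Sum over $j$ and let $R\to\infty$. We obtain
$$
N\Big(\mu(\mathbb R^N)-\|v\|_2^2+\int\nu\,dx\Big)=2\mu(\mathbb R^N).
$$
With (3.5), this is (3.3). ⋄

**Theorem 3.4.** *For every $N\ge1$ and $\beta>0$,*
$$
\lim_{\Omega\to0}\frac{\Omega^{1+N/2}}{\log(1/\Omega)}\,\mathcal P_{\min}=\frac N2V_N\beta .
$$

**Proof:** We use the Faber–Krahn inequality in this form: if $0\ne v\in H^1(\mathbb R^N)$ and $\|\nabla v\|_2\le\|v\|_2$, then $|\{v\ne0\}|\ge V_N$. It suffices to argue along subsequences.

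*Lower bound.* Take $A=A_0$ and any sequence of breathers with $\|v^h\|_2$ bounded. Translate them as in Lemma 3.2. Then $v\ne0$ by Lemma 2.3, and $\nu$ vanishes on a half-space. Moreover
$$
\nu^h=L^{-1}\log(1+A_0^2|v^h|^2)\to1\quad\text{almost everywhere on }\{v\ne0\}.
$$
Lemma 3.3 gives
$$
\liminf\|v^h\|_2^2\ge\|v\|_2^2\ge\tfrac N2|\{v\ne0\}|\ge\tfrac N2V_N .
$$
Since $A_0^2h^{-N}=\beta L\,\Omega^{-1-N/2}$, this is the required bound.

*Upper bound.* Take a real $\chi\in C_c^\infty$ with $\|\nabla\chi\|_2<\|\chi\|_2$, supported in a ball of volume $V_N+\delta$. Then $u_n=A_0\chi(hn)$ satisfies
$$
I[u]\le(C-cL)h^{-N}<0,\qquad\mathcal G[u]\le(V_N+\delta+o(1))\beta Lh^{-N}.
$$
Let $\phi$ be a ground state, and choose $A$ so that $\|v^h\|_2=1$. The lower bound gives $A\ge cA_0$, so we may assume $A_0^2/A^2\to\tau\in[0,\infty)$. Put $G^h=g(A^2|v^h|^2)/(\beta L)$. Since $\delta$ is arbitrary,
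$$
\int G^hdx\le V_N+o(1),\qquad\nu^h=\frac{A_0^2}{A^2}G^h+O(1/L). \tag{3.10}
$$

By (3.1), the sites with $|\phi_n|^2\le\Omega^{-1/2}$ carry at most a fraction $(\Omega+\sqrt\Omega)/\beta$ of the power. At all other sites $G^h\ge1/3$ for small $\Omega$. So, uniformly in measurable sets $Y$,
$$
\int_Y|v^h|^2dx\le o(1)+3\|v^h\|_\infty^2\int_YG^hdx. \tag{3.11}
$$
Taking $Y=\mathbb R^N$ shows $\|v^h\|_\infty\ge c$. Centre at a maximum, so that $v\ne0$.

Now $\liminf G^h\ge1$ almost everywhere on $\{v\ne0\}$, a set of measure at least $V_N$. By Fatou's lemma and (3.10),
$$
\lim_{R\to\infty}\limsup_{h\to0}\int_{|x|>R}G^hdx=0 .
$$
Thus (3.11) gives $\|v\|_2=1$. Also $\int\nu\,dx\le\tau V_N$ by (3.10). Hence (3.3) yields $1\le\frac N2\tau V_N$, and
$$
\mathcal P[\phi]=A^2h^{-N}\le\big(\tfrac N2V_N+o(1)\big)A_0^2h^{-N}.\qquad\diamond
$$

## 4. Breathers at the edge of the phonon band by a fixed point argument

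Let $N\ge2$. We seek solutions which are odd in each coordinate and antisymmetric under interchanges of coordinates. Such a function is determined by its values on the chamber
$$
\mathcal C=\{n\in\mathbb Z^N:0<n_1<\dots<n_N\}.
$$
It solves (1.1) if and only if it does so on $\mathcal C$ with zero boundary values. This is the reflection principle for walks in a Weyl chamber [9].

The advantage of this chamber is that its corner $\rho=(1,2,\dots,N)$ has only one neighbour in $\mathcal C$, namely $\rho'=\rho+e_N$. On $\ell^2(\mathcal C)$ write $-\Delta_d=2N(1-T)$, so that $2NT$ is the adjacency operator.

**Lemma 4.1.** *There is $B\in\ell^2(\mathcal C)$ with $0\le B\le1$, $B_\rho=1$ and*
$$
B-TB\ge B^{1+4/N}\quad\text{on }\mathcal C\setminus\{\rho\}. \tag{4.1}
$$

**Proof:** **A. The case $N=2$.** Write $n=(x,y)$ and put
$$
H=x(y-x)w(y),\qquad w(y)=\frac{56}{y(y+1)(y+2)(y+3)}.
$$
Then $H$ vanishes on the walls and is $O(y^{-2})$, so $H\in\ell^2(\mathcal C)$. Direct calculation, followed by minimization in $x$, gives
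$$
-\Delta_dH=w\,\frac{2(y-1)(y+4)-12x(y-1)+20x^2}{(y-1)(y+4)}\ge w\,\frac{y+49}{5(y+4)}.
$$
On the other hand,
$$
4H^3\le\frac{y^6w^3}{16}\le\frac{196\,w}{y^2+12y+58+132/y}.
$$
Therefore $-\Delta_dH\ge4H^3$ whenever $y^3+61y^2-334y-946+6468/y\ge0$. This expression is positive at $y=5$ and increases afterwards.

Set $B=H$ for $y\ge5$ and $B_{(1,2)}=1$. The table defines $B$ at the five remaining sites and verifies (4.1) there.

| site | $(1,3)$ | $(2,3)$ | $(1,4)$ | $(2,4)$ | $(3,4)$ |
|---|---|---|---|---|---|
| $B$ | 0.45 | 0.17 | 0.2 | 0.18 | 0.1 |
| $4(B-B^3)$ is at least | 1.43 | 0.66 | 0.768 | 0.69 | 0.396 |
| sum of $B$ over neighbours is at most | 1.37 | 0.63 | 0.764 | 0.67 | 0.38 |

On the row $y=4$ we have $B\le H$. So (4.1) also holds for $y\ge5$.

**B. The case $N\ge3$.** Put $\gamma=N/4$ and
$$
q_k=T^k\delta_\rho,\qquad c_k=\prod_{j=1}^k\Big(1+\frac\gamma j\Big),\qquad b_k=c_k\Big(1+\frac k\gamma\Big)^\gamma .
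$$
We shall prove
$$
\sum_kb_k\|q_k\|_2<\infty,\qquad\sum_{k\ge1}b_kq_k(n)\le1\quad(n\in\mathcal C). \tag{4.2}
$$
Granting this, put $B=\sum_{k\ge0}c_kq_k\in\ell^2$. Off $\rho$ we have $B-TB=\sum_{k\ge1}d_kq_k$, where $d_k=c_k-c_{k-1}=c_k/(1+k/\gamma)$. Since $c_k^{1+\gamma}=d_k^\gamma b_k$, Hölder's inequality gives, off $\rho$,
$$
B^{1+1/\gamma}\le\Big(\sum_{k\ge1}d_kq_k\Big)\Big(\sum_{k\ge1}b_kq_k\Big)^{1/\gamma}\le B-TB .
$$
This is (4.1), and it implies $B\le1$ off $\rho$. Lowering $B_\rho\ge1$ to $1$ preserves (4.1). It remains to prove (4.2).

*Short walks.* The map $n\mapsto n-\rho$ identifies $\mathcal C$ with the Young diagrams having at most $N$ rows. A step adds or removes one box. Without the restriction on rows, the number of $k$-step walks from the empty diagram to a diagram $\lambda$ with $l$ boxes is
$$
\binom kl(k-l-1)!!\;\dim\lambda
$$
if $k-l$ is even and nonnegative, and zero otherwise [15]. Here $\dim\lambda$ is the number of standard tableaux of shape $\lambda$. For $k=1,\dots,5$ this gives
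$$
(2N)^k\|q_k\|_\infty\le1,\ 1,\ 3,\ 6,\ 20, \tag{4.3}
$$
respectively. It also gives $\|q_5\|_2^2=q_{10}(\rho)\le945\,(2N)^{-10}$.

*Long walks.* The antisymmetric extension of $\delta_\rho$ has Fourier transform proportional to $\det(\sin j\xi_i)$, and hence to $\prod_i\sin\xi_i\prod_{i<j}(\cos\xi_i-\cos\xi_j)$. With $x_i=\cos\xi_i$ and $\bar x=\frac1N\sum x_i$, we get
$$
M_k:=\|q_k\|_2^2=\int_{[-1,1]^N}\bar x^{2k}\,W\,dx .
$$
Here $W$ is the probability density proportional to $\prod_i(1-x_i^2)^{1/2}\prod_{i<j}(x_i-x_j)^2$. It satisfies
$$
\sum_i\partial_i\big((1-x_i^2)W\big)=-K\bar xW,\qquad K=N(2N+1).
$$
Integrate by parts against $\bar x^{2k+1}$, as in Aomoto's method [1], and use $\frac1N\sum x_i^2\ge\bar x^2$. This gives $KM_{k+1}\le(2k+1)(M_k-M_{k+1})$. Therefore $t_k=b_k\|q_k\|_2$ satisfies $t_{k+1}\le R_kt_k$, where
$$
R_k=r_k\Big(\frac{2k+1}{K+2k+1}\Big)^{1/2},\qquad r_k=\frac{b_{k+1}}{b_k}=\Big(1+\frac\gamma{k+1}\Big)\Big(1+\frac1{k+\gamma}\Big)^\gamma .
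$$

*Reduction to $N=3$.* Treat $\gamma\ge3/4$ as a real variable, with $K=32\gamma^2+4\gamma$. Using $\log(1+1/s)\le\frac12(\frac1s+\frac1{s+1})$, we find
$$
\partial_\gamma\log r_k\le\Big(\gamma+\frac{k^2+k+\gamma/2}{2k+\gamma+1/2}\Big)^{-1}\le\Big(\gamma+\frac{2k+1+2\gamma}{32\gamma+2}\Big)^{-1}=\tfrac12\partial_\gamma\log(K+2k+1)\le\frac1\gamma .
$$
The second inequality is equivalent to $(32\gamma-2)k^2+(26\gamma-1)k+14\gamma^2-\gamma-\frac12\ge0$. Hence $R_k$ and $b_k/(2N)^k$ are both largest at $N=3$.

*The final estimate.* For $N=3$, Bernoulli's inequality gives
$$
r_k\le\frac{(k+7/4)(k+3/2)}{(k+1)(k+3/4)}\le\frac{k+2}{k+1/2}.
$$
So for $k\ge5$,
$$
R_k^2\le\frac{(k+2)^2}{(k+1/2)(k+11)}\le\Big(\frac{k+5}{k+8}\Big)^2 .
$$
With $z=k+5$, the last inequality is $\frac32z^3\ge9z^2+81$. For $N=3$ we also have $b_1,\dots,b_5\le3.31,\ 6.4,\ 10.1,\ 14.3,\ 19$, respectively. Thus, for every $N\ge3$,
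$$
t_5<0.076,\qquad t_k\le\frac{1320\,t_5}{(k+5)(k+6)(k+7)}\quad(k\ge5),\qquad\sum_{k\ge6}t_k\le5t_5<0.38 .
$$
The majorant decreases, so the odd indices $k\ge7$ contribute less than $0.19$.

At a fixed site, only one parity of $k$ contributes to (4.2). By (4.3), the odd and even sums are respectively at most
$$
\frac{3.31}6+\frac{3\cdot10.1}{6^3}+\frac{20\cdot19}{6^5}+0.19<0.94,\qquad
\frac{6.4}{6^2}+\frac{6\cdot14.3}{6^4}+0.38<0.63 .
$$
This proves (4.2). ⋄

**Theorem 4.2.** *Let $N\ge2$ and $\omega\ge0$. Let $f$ be continuous and strictly increasing, with $f(0)=0$. Suppose that, for some $a_0>0$,*
$$
f(a_0)=2N+\omega,\qquad f(a_0s)\le f(a_0)\,s^{2/N}\quad(0\le s\le1). \tag{4.4}
$$
*Then (1.1) has a real sign-changing solution with $\mathcal P[\phi]\le C_Na_0$, where $C_N$ depends only on $N$.*

**Proof:** The set $\mathcal B=\{u:0\le u\le B,\ u_\rho=1\}$ is convex and compact in $\ell^2(\mathcal C)$. For $u\in\mathcal B$, define $a(u)\in(0,a_0]$ by $f(a(u))=2N+\omega-u_{\rho'}$. Set
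$$
(\mathcal Lu)_\rho=1,\qquad(\mathcal Lu)_n=\frac{2N(Tu)_n+f(a(u)u_n^2)u_n}{2N+\omega}\quad(n\ne\rho).
$$
By (4.4), (4.1) and $B\le1$, we have off $\rho$
$$
0\le\mathcal Lu\le\frac{2N\,TB+(2N+\omega)B^{1+4/N}}{2N+\omega}\le B .
$$
So $\mathcal L$ maps $\mathcal B$ into itself. It is continuous by dominated convergence, and Schauder's theorem gives a fixed point $u$.

The function $\sqrt{a(u)}\,u$ solves (1.1) off $\rho$ by the fixed point equation, and at $\rho$ by the definition of $a(u)$. Its antisymmetric extension has power at most $2^NN!\,\|B\|_2^2\,a_0$. ⋄

**Saturable nonlinearity for $N=3,4$.** Suppose $\beta>2N^2/(N-2)$. For small $\omega$, the equation $f(a_0)=2N+\omega$ has a solution with $1+a_0\le N/2$. The weighted arithmetic–geometric mean inequality gives
$$
\frac{f(a_0s)}{f(a_0)}=\frac{s(1+a_0)}{1+a_0s}\le s^{1/(1+a_0)}\le s^{2/N}\qquad(0\le s\le1).
$$
By Theorems 3.1 and 4.2, $\mathcal P_{\min}\asymp1$ as $\Omega\to\beta$ also for $N=3$, $\beta>18$ and for $N=4$, $\beta>16$.

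## 5. DNLS equation with power nonlinearity

**Theorem 5.1.** *In case (P), the estimate (1.3) holds for every $N\ge1$ and $\sigma>0$, with constants depending only on $N$ and $\sigma$. For all $\omega>0$,*
$$
\omega^{1/\sigma}\max\{1,\kappa_N/\omega\}^{\min\{N/2,\,1/\sigma\}}\le\mathcal P_{\min}\le\frac{(2N+\omega)^{1+1/\sigma}}\omega. \tag{5.1}
$$
*In particular $\mathcal P_{\min}\sim\omega^{1/\sigma}$ as $\omega\to\infty$. Moreover:*

*A. If $N=1$ or $\sigma<2/N$, then $\mathcal P_{\min}\sim\|Q\|_2^2\,\omega^{1/\sigma-N/2}$ as $\omega\to0$.*

*B. If $N\ge2$ and $\sigma\ge2/N$, then breathers exist for every $\omega\ge0$, including $\omega=0$, and*
$$
\max\{\omega,\kappa_N\}^{1/\sigma}\le\mathcal P_{\min}\le C_N(2N+\omega)^{1/\sigma}.
$$

**Proof:** Lemma 2.1, whose proof also covers $\omega=0$, gives $a^\sigma>\omega$ and
$$
\mathcal P[\phi]\ge a\max\{1,\kappa_Na^{-\sigma}\}^{\min\{N/2,\,1/\sigma\}}.
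$$
The right side is nondecreasing in $a$. This proves the lower bounds in (5.1) and in B.

The function $(2N+\omega)^{1/(2\sigma)}\delta_0$ is admissible in Lemma 2.2. So a ground state satisfies
$$
\omega\mathcal P[\phi]\le\sum|\phi_n|^{2\sigma+2}\le(2N+\omega)^{1+1/\sigma},
$$
which completes (5.1).

Part A is Lemma 2.4. The upper bound in B is Theorem 4.2, since $s^\sigma\le s^{2/N}$ on $[0,1]$. Finally, (1.3) follows from A and B for small $\omega$, and from (5.1) for the remaining $\omega$. ⋄

The order of the lower bound in (5.1) can also be derived from discrete interpolation inequalities such as those of [16]. Theorem 4.2 shows that this order is optimal in case B. The next result shows that positive solutions could not have proved this.

**Theorem 5.2.** *Let $N\in\{2,3,4\}$ and $\sigma>2/N$. As $\omega\to0$, the infimum of the power over nonnegative breathers tends to infinity, while $\mathcal P_{\min}$ stays bounded.*

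**Proof:** Suppose that a sequence of nonnegative breathers has bounded power as $\omega\to0$. Lemma 2.1 gives $\mathcal P[\phi]\ge\kappa_N^{N/2}a^{1-N\sigma/2}$, so $a\ge c$. Centre at a maximum and pass to a pointwise limit. We obtain $0\le u\in\ell^2$ with $u_0>0$ and $-\Delta_du=u^{2\sigma+1}$.

Test this equation with $\chi(n/R)$, where $0\le\chi\in C_c^\infty$ equals $1$ on the unit ball. As $R\to\infty$,
$$
u_0^{2\sigma+1}\le CR^{N/2-2}\Big(\sum_{|n|\ge R/2}u_n^2\Big)^{1/2}\to0,
$$
which is a contradiction. The bound on $\mathcal P_{\min}$ is Theorem 5.1 B. ⋄

For example, consider the cubic DNLS on $\mathbb Z^3$. Near the band edge, the multipoles of Section 4 have less power than every positive breather of the same frequency, and the ratio of the powers tends to zero.
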